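# A short proof of the Wasserstein limit theorem for weighted empirical measures of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** J.-X. Zhu determined the exact asymptotics of the mean squared Wasserstein distance between the weighted empirical measure of a diffusion on a closed manifold of dimension at most three and its invariant measure. We give a short proof of the full theorem, including uniformity in the initial law. It rests on a deterministic comparison of $W_2$ with the $H^{-1}$ norm, obtained by separating off a fixed finite number of eigenfunctions. Optimizing the cutoff also recovers Zhu's error bounds and improves several of them.

## 1. Introduction

Let $(M,\rho)$ be a compact connected Riemannian manifold without boundary, of dimension $d$. Let $V\in C^2(M)$ be such that $\mu=e^Vdx$ is a probability measure. Let $X$ be the diffusion generated by $L=\Delta+\nabla V\cdot\nabla$, with semigroup $P_t$, and write $\mathbb E^\nu$ for expectation with initial law $\nu$. Let $0<\lambda_1\le\lambda_2\le\cdots$ be the nonzero eigenvalues of $-L$, with eigenfunctions $\phi_i$ orthonormal in $L^2(\mu)$. For $\alpha>0$ and $t\ge2$ put

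$$
\mu_t=\frac{\alpha}{t^\alpha}\int_0^t\delta_{X_u}\,u^{\alpha-1}du,
\qquad
R(t)=\begin{cases}t^{-2\alpha},&\alpha<\frac12,\\ t^{-1}\log t,&\alpha=\frac12,\\ t^{-1},&\alpha>\frac12.\end{cases}
$$

**Theorem 1** (Zhu [Z, Theorem 1]). *Let $d\le3$ and $\alpha>(d-2)^+/4$. Then, uniformly over all probability measures $\nu$ on $M$,*

$$
\lim_{t\to\infty}\frac{\mathbb E^\nu W_2^2(\mu_t,\mu)}{R(t)}=\ell(\nu):=
\begin{cases}\nu(H),&\alpha<\frac12,\\[2pt] \frac12\sum_i\lambda_i^{-2},&\alpha=\frac12,\\[2pt] \frac{2\alpha^2}{2\alpha-1}\sum_i\lambda_i^{-2},&\alpha>\frac12.\end{cases}
$$

*For $\alpha<\frac12$, the function $H$ is bounded and continuous, and is given by*

$$
H(x)=2\alpha^2\iint_{0<u<v<\infty}P_u\Big(\sum_i\lambda_i^{-1}e^{-\lambda_i(v-u)}\phi_i^2\Big)(x)\,(uv)^{\alpha-1}\,du\,dv .
$$

### Previous proofs

The case $\alpha=1$ is due to Wang and Zhu [WZ]. Wang [W] and Wang, Wu and Zhu [WWZ] extended that case to nonsymmetric diffusions and to higher moments. To my knowledge, [Z] contains the only proof for general $\alpha$.

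These proofs follow the method of Ambrosio, Stra and Trevisan [AST], in which $\mu_t$ is smoothed by the heat flow at a scale that shrinks as $t\to\infty$. In [Z], controlling the smoothed density takes:

- a sub-Gaussian concentration inequality and Dudley's chaining bound;
- semigroup gradient estimates and $L^{2p}$ estimates for the gradient of the potential;
- an estimate for the logarithmic mean, and a refined bound on the smoothing error;
- Wasserstein contraction of the heat flow, and the dual potential estimate of [AST].

### What is new

The proof below uses none of these. For a probability measure $\sigma$, let $N$ be the $H^{-1}$ norm of $\sigma-\mu$, and let $b$ be the $H^{-1}$ norm of its part above a frequency $\Lambda$. We prove that

$$
|W_2^2(\sigma,\mu)-N^2|\le 9bN+C_\Lambda N^3 . \tag{1}
$$

The measure $\sigma$ may be singular, so (1) applies directly to $\mu_t$. We keep $\Lambda$ fixed as $t\to\infty$. The size of $C_\Lambda$ is therefore irrelevant, and no estimate on a random density is needed. What remains is a covariance computation and a short stopping argument. The complete proof of Theorem 1 is in Sections 2–4.

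Section 5, which is not needed for Theorem 1, obtains error bounds by optimizing $\Lambda$. Set

$$
\kappa=\min\Big\{1,\ \min(2\alpha,1)+1-\frac d2\Big\},\qquad \delta=\min\{|2\alpha-1|,1\},\qquad
\omega(t)=\begin{cases}t^{-\delta},&\alpha\ne\frac12,\\ 1/\log t,&\alpha=\frac12.\end{cases}
$$

The hypothesis of Theorem 1 says exactly that $\kappa>0$, and we assume it from now on.

**Theorem 2.** *Let $\gamma_-=\frac{2\kappa}{d+2+2\kappa}$ and $\gamma_+=\frac{\kappa}{2+(d-2\kappa)^+}$. For every $\varepsilon>0$ there is $C$ such that, for all $t\ge2$ and all $\nu$,*

$$
-C\big(\omega(t)+R(t)^{\gamma_--\varepsilon}\big)\le\frac{\mathbb E^\nu W_2^2(\mu_t,\mu)}{R(t)}-\ell(\nu)\le C\big(\omega(t)+R(t)^{\gamma_++(-\varepsilon)}\big).
$$

The bounds of [Z, Theorem 2] have the same form, up to logarithms and $\varepsilon$, with exponents $\kappa/(d+2\kappa)$ and $\kappa/(2d)$ in place of $\gamma_-$ and $\gamma_+$. Our $\gamma_-$ is always strictly larger. Our $\gamma_+$ is the same for $d=1$ and strictly larger for $d=2,3$. For $\alpha=1$ and $d=1,2,3$, the two-sided error exponents improve from $\frac13,\frac14,\frac1{12}$ to $\frac25,\frac13,\frac18$. We do not discuss the separate estimates in [Z] for $\kappa\le0$.

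### Sources of the ideas

Lemma 3 below is Peyre's inequality [P]. We include a proof, which is a variant of Ledoux's Hopf–Lax argument [L]. The lower bound by Taylor expansion is the classical linearization of $W_2$ [V1, Theorem 7.26]. The upper bound uses the linear interpolation of densities from [AST] and an intermediate measure with density bounded below, as in [AG]. A qualitative relative of (1) is the Hadamard differentiability result of [GKNR, Proposition 3.3] for Gaussian-smoothed distances. The stopping argument is the usual one for the John–Nirenberg inequality.

### Notation and standard facts

We write $\|\cdot\|_p$ for the norm of $L^p(\mu)$. Constants $C,c>0$ do not depend on $t$, $\nu$, $\sigma$ or $\Lambda$. The proof of Theorem 1 uses two groups of textbook facts.

**(F1) The heat kernel** [D, BGL]. The process $X$ is continuous and strong Markov, each $\phi_i$ is $C^2$, and $P_rf\to f$ uniformly as $r\to0$ for continuous $f$. For $r>0$, the kernel of $P_r$ with respect to $\mu$ is the uniformly convergent series $p_r(x,y)=1+\sum_ie^{-\lambda_ir}\phi_i(x)\phi_i(y)$. Moreover,

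$$
|p_r(x,y)-1|\le Cr^{-d/2}e^{-cr},\qquad \|P_rf-\mu(f)\|_\infty\le Ce^{-cr}\|f\|_\infty .
$$

**(F2) Kantorovich duality and the Hopf–Lax formula** [V2, Chapters 5 and 22]. For Lipschitz $f=f_0$, let $f_\theta(y)=\min_x\{f(x)+\rho(x,y)^2/(2\theta)\}$. This function is Lipschitz on $[0,1]\times M$, is nonincreasing in $\theta$, and satisfies $\partial_\theta f_\theta=-\frac12|\nabla f_\theta|^2$ almost everywhere. For probability measures $\sigma,\tau$,

$$
\tfrac12W_2^2(\sigma,\tau)=\sup_f\{\sigma(f_1)-\tau(f_0)\}.
$$

## 2. The deterministic comparison

For a finite signed measure $\xi$ of total mass zero, put

$$
\|\xi\|_{(q)}^2=\sum_i\lambda_i^q\,\xi(\phi_i)^2 .
$$

If $\|\xi\|_{(-1)}<\infty$ and $f$ is Lipschitz, then

$$
|\xi(f)|\le\|\xi\|_{(-1)}\|\nabla f\|_2. \tag{2}
$$

To see this, apply Cauchy–Schwarz to $\xi(P_rf)=\sum_ie^{-\lambda_ir}\xi(\phi_i)\mu(f\phi_i)$ and let $r\to0$.

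**Lemma 3.** *If $\sigma,\tau$ are probability measures and $\tau\ge\eta\mu$ with $\eta>0$, then $W_2(\sigma,\tau)\le2\eta^{-1/2}\|\sigma-\tau\|_{(-1)}$.*

*Proof.* We may assume that $\beta=\|\sigma-\tau\|_{(-1)}$ is finite. Let $f$ be Lipschitz and put $D(\theta)=\|\nabla f_\theta\|_2$. Since $f_1\le f_\theta\le f_0$, (2) and (F2) give

$$
\sigma(f_1)-\tau(f_0)\le(\sigma-\tau)(f_\theta)+\eta\,\mu(f_\theta-f_0)\le\beta D(\theta)-\frac\eta2\int_0^\theta D(z)^2dz .
$$

Average this against the probability measure $2(1-\theta)\,d\theta$ on $[0,1]$:

$$
\sigma(f_1)-\tau(f_0)\le\int_0^1\Big[2\beta(1-\theta)D(\theta)-\frac\eta2(1-\theta)^2D(\theta)^2\Big]d\theta\le\frac{2\beta^2}\eta .
$$

Now take the supremum over $f$. ∎

Fix a probability measure $\sigma$ with $N:=\|\sigma-\mu\|_{(-1)}<\infty$, and put $W=W_2(\sigma,\mu)$. By Lemma 3, $W\le2N$. For $\Lambda>0$ define

$$
g=\sum_{\lambda_i\le\Lambda}\sigma(\phi_i)\phi_i,\qquad
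\psi=\sum_{\lambda_i\le\Lambda}\frac{\sigma(\phi_i)}{\lambda_i}\phi_i,\qquad
K=\|g\|_\infty+\|\nabla^2\psi\|_\infty,
$$

$$
a^2=\sum_{\lambda_i\le\Lambda}\frac{\sigma(\phi_i)^2}{\lambda_i},\qquad
b^2=\sum_{\lambda_i>\Lambda}\frac{\sigma(\phi_i)^2}{\lambda_i}.
$$

Then $-L\psi=g$, $\ N^2=a^2+b^2$, and $a^2=\|\nabla\psi\|_2^2=(\sigma-\mu)(\psi)$. The sums defining $g$ and $\psi$ are finite and $|\sigma(\phi_i)|\le\lambda_i^{1/2}N$. Hence $K\le C_\Lambda N$, with $C_\Lambda$ independent of $\sigma$.

**Proposition 4.** *We have*

$$
N^2-W^2\le b^2+4KN^2, \tag{3}
$$

$$
W^2-N^2\le3N\big(\|g\nabla\psi\|_2+3b\big)\qquad\text{if }\|g\|_\infty\le\tfrac12. \tag{4}
$$

*In all cases $|W^2-N^2|\le9bN+6KN^2$. In particular, (1) holds.*

*Proof.* Taylor's formula along a minimizing geodesic gives

$$
\psi(y)-\psi(x)\le|\nabla\psi(x)|\rho(x,y)+\tfrac K2\rho(x,y)^2\le\tfrac12|\nabla\psi(x)|^2+\tfrac{1+K}2\rho(x,y)^2 .
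$$

Integrate against an optimal coupling with $x\sim\mu$ and $y\sim\sigma$. This gives $a^2\le\frac12a^2+\frac{1+K}2W^2$. Thus $a^2-W^2\le KW^2\le4KN^2$, which is (3).

Suppose that $\|g\|_\infty\le\frac12$. Then $\tau=(1+g)\mu$ is a probability measure with $\tau\ge\mu/2$ and $\|\sigma-\tau\|_{(-1)}=b$. By Lemma 3, $W_2(\sigma,\tau)\le3b$. To bound $W_2(\tau,\mu)$, differentiate $\theta\mapsto\mu((1+\theta g)f_\theta)$ and use $g=-L\psi$:

$$
\tau(f_1)-\mu(f_0)=\int_0^1\mu\Big(\nabla\psi\cdot\nabla f_\theta-\frac{1+\theta g}2|\nabla f_\theta|^2\Big)d\theta\le\frac12\,\mu\Big(\frac{|\nabla\psi|^2}{1-|g|}\Big).
$$

Since $(1-z)^{-1}\le(1+z)^2$ on $[0,\frac12]$, we get $W_2(\tau,\mu)\le a+\|g\nabla\psi\|_2$. The triangle inequality now gives $W-N\le\|g\nabla\psi\|_2+3b$. As $W+N\le3N$, this proves (4).

If $K\le\frac12$, then (4) gives $W^2-N^2\le3KN^2+9bN$. If $K>\frac12$, then $W^2-N^2\le3N^2\le6KN^2$. Together with (3) and $b\le N$, this proves the last claim. ∎

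## 3. Sobolev norms of the empirical measure

By the Markov property,

$$
\mathbb E^x[\phi_i(X_u)\phi_i(X_{u+r})]=e^{-\lambda_ir}P_u(\phi_i^2)(x). \tag{5}
$$

Second moments therefore involve the following functions, defined for $0\le s<1$ and $r>0$:

$$
h_{s,r}=\sum_i\lambda_i^{s-1}e^{-\lambda_ir}\phi_i^2,\qquad k_s(r)=\|h_{s,r}\|_\infty,\qquad
A_t(r)=\int_0^{(t-r)^+}\big(u(u+r)\big)^{\alpha-1}du .
$$

We have $h_{s,r}(x)=\Gamma(1-s)^{-1}\int_r^\infty(p_z(x,x)-1)(z-r)^{-s}dz$. So (F1) and Tonelli's theorem give, for each $\gamma>(s+\frac d2-1)^+$,

$$
\int_0^\infty k_s(r)\,r^{\gamma-1}dr\le C\int_0^\infty z^{\gamma-s-d/2}e^{-cz}dz<\infty. \tag{6}
$$

For $t\ge2$ and $r>0$, the function $A_t$ satisfies

$$
\begin{aligned}
&A_\infty(r)=Cr^{2\alpha-1}\quad\text{and}\quad0\le A_\infty(r)-A_t(r)\le Ct^{2\alpha-1}&&(\alpha<\tfrac12),\\
&|A_t(r)-\log t|\le|\log r|+\log4&&(\alpha=\tfrac12),\\
&0\le\frac{t^{2\alpha-1}}{2\alpha-1}-A_t(r)\le Ct^{2\alpha-1}(r/t)^{\delta}&&(\alpha>\tfrac12).
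\end{aligned}\tag{7}
$$

In the first line, the identity follows by scaling. The difference is at most $\int_{t/2}^\infty u^{2\alpha-2}du$ if $r\le t/2$, and at most $A_\infty(t/2)$ otherwise. The other two lines are trivial for $r\ge t$, so let $r<t$. If $\alpha=\frac12$, then $A_t(r)=\log(t/r)+2\log(1+\sqrt{1-r/t})$. If $\alpha>\frac12$, the integrand lies between $u^{2\alpha-2}$ and $(u+r)^{2\alpha-2}$, so $(2\alpha-1)A_t(r)$ lies between $(t-r)^{2\alpha-1}$ and $t^{2\alpha-1}-r^{2\alpha-1}$. This proves (7).

**Lemma 5.** *For $0\le s<\kappa$ and $p\ge1$, we have $\mathbb E^\nu\|\mu_t-\mu\|_{(s-1)}^p\le CR(t)^{p/2}$.*

*Proof.* Put $B^2=2\alpha^2t^{-2\alpha}\int_0^\infty k_s(r)A_t(r)\,dr$. Since $s<\kappa$, (6) holds for all $\gamma$ in a neighbourhood of $\min(2\alpha,1)$. With (7), this gives $B^2\le CR(t)$.

Fix $n$, let $\Phi=(\lambda_i^{(s-1)/2}\phi_i)_{i\le n}$ and $w(u)=\alpha t^{-\alpha}u^{\alpha-1}$, and consider the continuous $\mathbb R^n$-valued process $Y_v=\int_0^v\Phi(X_u)w(u)\,du$. By (5), for every $x\in M$ and $v\in[0,t]$,

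$$
\mathbb E^x\Big|\int_v^t\Phi(X_{u-v})w(u)\,du\Big|^2\le2\iint_{v<u<u+r<t}k_s(r)\,w(u)w(u+r)\,du\,dr\le B^2 .
$$

The strong Markov property and Chebyshev's inequality then give, for every stopping time $T$,

$$
\mathbb P^\nu\big(T\le t,\ |Y_t-Y_T|\ge2B\big)\le\tfrac14\,\mathbb P^\nu(T\le t).
$$

For $j\ge0$, let $T_j$ be the first time that $|Y|$ reaches $4jB$, and let $\pi_j=\mathbb P^\nu(T_j\le t)$. If $T_{j+1}\le t$, then $Y_{T_j}$ and $Y_{T_{j+1}}$ are at least $4B$ apart, so one of them is at least $2B$ from $Y_t$. Hence $\pi_{j+1}\le\frac14\pi_j+\frac14\pi_{j+1}$, and

$$
\mathbb P^\nu(|Y_t|\ge4jB)\le\pi_j\le3^{-j}.
$$

Thus $\mathbb E^\nu|Y_t|^p\le C_pB^p$, with $C_p$ depending only on $p$. Finally, $|Y_t|$ increases to $\|\mu_t-\mu\|_{(s-1)}$ as $n\to\infty$. ∎

**Lemma 6.** *Let $N_t=\|\mu_t-\mu\|_{(-1)}$. Then $|R(t)^{-1}\mathbb E^\nu N_t^2-\ell(\nu)|\le C\omega(t)$. If $\alpha<\frac12$, then $H$ is bounded and continuous.*

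*Proof.* By (5) and Tonelli's theorem,

$$
t^{2\alpha}\,\mathbb E^\nu N_t^2=2\alpha^2\iint_{u,r>0,\ u+r<t}\nu(P_uh_{0,r})\,\big(u(u+r)\big)^{\alpha-1}du\,dr. \tag{8}
$$

*Case $\alpha<\frac12$.* The right side of (8) with $t=\infty$ is $\nu(H)$. The functions $P_uh_{0,r}$ are continuous and bounded by $k_0(r)$, and $\int k_0A_\infty\,dr<\infty$ by (6) and (7). So $H$ is bounded and continuous, by dominated convergence. Moreover,

$$
0\le\nu(H)-t^{2\alpha}\,\mathbb E^\nu N_t^2\le2\alpha^2\int_0^\infty k_0\,(A_\infty-A_t)\,dr\le Ct^{2\alpha-1}.
$$

*Case $\alpha\ge\frac12$.* By (F1), $|\nu(P_uh_{0,r})-\mu(h_{0,r})|\le Ce^{-cu}k_0(r)$. Also $(u+r)^{\alpha-1}\le(ur)^{-1/4}\big((1+u)(1+r)\big)^{\alpha-1/2}$. So replacing $\nu(P_uh_{0,r})$ by $\mu(h_{0,r})$ changes (8) by at most

$$
C\int_0^\infty e^{-cu}u^{\alpha-5/4}(1+u)^{\alpha-1/2}du\int_0^\infty k_0(r)\,r^{-1/4}(1+r)^{\alpha-1/2}dr .
$$

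This is finite by (6), since $\frac34>\frac d2-1$. Hence, uniformly in $\nu$,

$$
t^{2\alpha}\,\mathbb E^\nu N_t^2=2\alpha^2\int_0^\infty\mu(h_{0,r})A_t(r)\,dr+O(1).
$$

Now insert (7) and divide by $t^{2\alpha}R(t)$. The main term is $\ell(\nu)$, because $\int_0^\infty\mu(h_{0,r})\,dr=\sum_i\lambda_i^{-2}$. The error is $O(\omega(t))$, because $k_0(r)(1+|\log r|+r^\delta)$ is integrable by (6). ∎

## 4. Proof of Theorem 1

Fix $s\in(0,\kappa)$ and put $S=\|\mu_t-\mu\|_{(s-1)}$, which is almost surely finite by Lemma 5. In the notation of Section 2 with $\sigma=\mu_t$,

$$
N_t\le\lambda_1^{-s/2}S,\qquad b\le\Lambda^{-s/2}S. \tag{9}
$$

So (1) gives

$$
|W_2^2(\mu_t,\mu)-N_t^2|\le C\Lambda^{-s/2}S^2+C_\Lambda S^3 .
$$

By Lemma 5,

$$
\sup_\nu R(t)^{-1}\,\mathbb E^\nu|W_2^2(\mu_t,\mu)-N_t^2|\le C\Lambda^{-s/2}+C_\Lambda R(t)^{1/2}.
$$

Let $t\to\infty$ and then $\Lambda\to\infty$. This shows that the left side tends to $0$, and Lemma 6 completes the proof. ∎

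**Remark.** Lemma 5 controls all moments. The same argument therefore shows that $R(t)^{-1}(W_2^2(\mu_t,\mu)-N_t^2)\to0$ in $L^p(\mathbb P^\nu)$ for every $p<\infty$, uniformly in $\nu$. For $\alpha=1$ and $d=3$, [WWZ, Theorem 1.1(3)] proves this for a wider class of diffusions, assuming an $L^k$ bound on the density of $\nu$ for some $k>1$. In our setting that assumption is not needed.

## 5. Error bounds: proof of Theorem 2

In this section only, we use standard elliptic theory on $M$ [GT, T]. We identify a mean-zero function $f$ with the measure $f\mu$.

- For $0\le q\le2$, the norm $\|\cdot\|_{(q)}$ is equivalent to the Sobolev norm of $H^q(M)$ on mean-zero functions.
- For $2\le p\le\infty$, we have $H^q\subset L^p$ if $q/d>\frac12-\frac1p$. If $q>d/2$, then $H^q\subset C^{0,\beta}$ for some $\beta\in(0,1)$.
- The Schauder estimate $\|f\|_{C^{2,\beta}}\le C(\|Lf\|_{C^{0,\beta}}+\|f\|_\infty)$ holds.

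Fix $s\in(0,\kappa)$ and $q\in(d/2,2]$. Keep the notation of Sections 2 and 4, with $\sigma=\mu_t$. If $S=0$, then $W=N=0$, so assume $S>0$. The facts above and the definition of $g$ give

$$
K\le C\|g\|_{(q)},\qquad \|\psi\|_{(1+s)}\le S,\qquad \|g\|_{(z)}\le\Lambda^{(z+1-s)/2}S\quad(z\ge0).
$$

*Lower bound.* By (3) and (9),

$$
N^2-W^2\le CS^2\big(\Lambda^{-s}+\Lambda^{(q+1-s)/2}S\big).
$$

This holds pathwise for every $\Lambda>0$, so we may take $\Lambda=S^{-2/(q+1+s)}$. We obtain

$$
N^2-W^2\le CS^{2+2s/(q+1+s)}. \tag{10}
$$

*Upper bound.* Put $m=(q-s)^+$, so that $m+s\ge q>d/2$. Then

$$
\|g\|_\infty\le C\|g\|_{(m+s)}\le C_1\Lambda^{(1+m)/2}S.
$$

By the Hölder and Sobolev inequalities,

$$
\|g\nabla\psi\|_2\le\|g\|_{2(m+s)/s}\,\|\nabla\psi\|_{2(m+s)/m}\le C\|g\|_{(m)}\|\psi\|_{(1+s)}\le C\Lambda^{(1+m-s)/2}S^2 .
$$

When $m=0$, the two Hölder exponents are $2$ and $\infty$. Choose $\Lambda$ so that $C_1\Lambda^{(1+m)/2}S=\frac12$. Then (4) applies, and both $\|g\nabla\psi\|_2$ and $b$ are at most $C\Lambda^{-s/2}S$. Hence

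$$
W^2-N^2\le CS^{2+s/(1+m)}. \tag{11}
$$

Take expectations in (10) and (11) and apply Lemma 5:

$$
-CR(t)^{s/(q+1+s)}\le\frac{\mathbb E^\nu W_2^2(\mu_t,\mu)-\mathbb E^\nu N_t^2}{R(t)}\le CR(t)^{s/(2+2m)} .
$$

As $s\uparrow\kappa$ and $q\downarrow d/2$, the two exponents tend to $\gamma_-$ and $\gamma_+$. We can therefore choose $s$ and $q$ so that they exceed $\gamma_--\varepsilon$ and $\gamma_+-\varepsilon$. Lemma 6 completes the proof. ∎

## References

[AG] L. Ambrosio, F. Glaudo, Finer estimates on the 2-dimensional matching problem, *J. Éc. polytech. Math.* 6 (2019), 737–765.

[AST] L. Ambrosio, F. Stra, D. Trevisan, A PDE approach to a 2-dimensional matching problem, *Probab. Theory Related Fields* 173 (2019), 433–477.

[BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.

[D] E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.

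[GKNR] Z. Goldfeld, K. Kato, S. Nietert, G. Rioux, Limit distribution theory for smooth $p$-Wasserstein distances, arXiv:2203.00159.

[GT] D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.

[L] M. Ledoux, On optimal matching of Gaussian samples, *Zap. Nauchn. Sem. POMI* 457 (2017), 226–264.

[P] R. Peyre, Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance, *ESAIM Control Optim. Calc. Var.* 24 (2018), 1489–1501.

[T] M. E. Taylor, *Partial Differential Equations I, III*, 2nd ed., Springer, 2011.

[V1] C. Villani, *Topics in Optimal Transportation*, American Mathematical Society, 2003.

[V2] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[W] F.-Y. Wang, Convergence in Wasserstein distance for empirical measures of non-symmetric subordinated diffusion processes, arXiv preprint, 2023.

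[WWZ] F.-Y. Wang, B. Wu, J.-X. Zhu, Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes, arXiv:2408.09116.

[WZ] F.-Y. Wang, J.-X. Zhu, Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds, *Ann. Inst. H. Poincaré Probab. Statist.* 59 (2023), 437–475.

[Z] J.-X. Zhu, Asymptotic behavior of Wasserstein distance for weighted empirical measures of diffusion processes on compact Riemannian manifolds, arXiv:2310.01670.
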